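# Improved approximations for Harmless Set, Nonblocker, Differential and k-Nonblocker

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time 1.215-approximation for complementary set cover, and hence for Harmless Set, Nonblocker (spanning star forest) and Color Saving. This improves the factor 2 for Harmless Set of Abu-Khzam, Bazgan, Chopin and Fernau. It also improves the factor 240/193 ≈ 1.2435 of Athanassopoulos et al., which applies to all these problems. For Differential we improve 11/3 to 5/3+ε. For k-Nonblocker we improve k+1 to O(k(log log k)²/log² k), which is optimal up to the log log factors unless NP ⊆ BPP.

## 1. Previous work and new results

Let G=(V,E) be a graph on n vertices. We study the four maximization problems of Abu-Khzam, Bazgan, Chopin and Fernau [1].

- **Harmless Set:** maximize n−|D| over total dominating sets D. Here G has no isolated vertex.
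- **Nonblocker:** maximize n−|D| over dominating sets D.
- **Differential:** maximize |N[D]|−2|D| over D⊆V.
- **k-Nonblocker:** maximize |S| such that every vertex of S has at least k neighbors outside S.

The paper [1] obtains factor 2 for Harmless Set, 11/3 for Differential, and k+1 (up to an additive constant) for k-Nonblocker.

The first two problems have a common generalization. A *system* is an n-element set U with a family 𝓕 of subsets that contains all singletons and is closed under taking subsets. Its *rank* is the largest size of a member. A *partition* always means a partition of U into members of 𝓕, called *blocks*. Let τ be the minimum number of blocks, and put ν=n−τ.

*Complementary set cover* asks for a partition 𝒜 maximizing n−|𝒜|. Taking 𝓕 to be the subsets of open neighborhoods gives Harmless Set. Closed neighborhoods give Nonblocker, and independent sets give Color Saving. Our algorithms only test membership in 𝓕 for sets of size at most six.

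Duh and Fürer [7] obtained factor 360/289 for Color Saving. Athanassopoulos, Caragiannis, Kaklamanis and Kyropoulou [2] obtained 240/193 for complementary set cover. The paper [1] quotes this bound only for Nonblocker, but by the reduction above it also applies to Harmless Set. It is therefore the bound to beat.

**Theorem 1.** A deterministic polynomial-time algorithm finds, in every system, a partition 𝒜 with n−|𝒜| ≥ 0.82305ν. Hence Harmless Set, Nonblocker and Color Saving are 1.215-approximable.

**Theorem 2.** For every fixed ε>0, Differential has a deterministic polynomial-time (5/3+ε)-approximation.

**Theorem 3.** For every sufficiently large fixed k, k-Nonblocker has a randomized polynomial-time O(k(log log k)²/log² k)-approximation. Unless NP ⊆ BPP, every polynomial-time algorithm has ratio Ω(k/log² k).

The proof of Theorem 1 also improves the bounds of Fürer and Yu [8] for unweighted 4- and 5-Set Cover. The table lists the best earlier ratios that I know of.

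| Problem | Previous | This paper |
|---|---|---|
| Harmless Set | 2 [1]; 1.2436 via [2] | 1.215 |
| Nonblocker, Color Saving | 1.2436 [2] | 1.215 |
| Differential | 11/3 [1] | 5/3+ε |
| k-Nonblocker, large k | k+1 [1] | O(k(log log k)²/log² k) |
| 4-Set Cover | 73/48 ≈ 1.5208 [8] | 3/2+ε |
| 5-Set Cover | 26/15 ≈ 1.7333 [8] | 1.708 |

The running times are polynomial but far from practical.

**Methods and credit.** We build on the semi-local optimization of [7] and the packing algorithm of Sviridenko and Ward [12]. Lemma 4 is inspired by the layered analysis of Hurkens and Schrijver [10], and the forest in Section 3 is related to the blocking trees of [8]. Theorem 3 adapts the independent set strategy of Bansal, Gupta and Guruganesh [3].

Theorem 1 rests on two new steps. The first is an analysis of a local search that penalizes singletons. The second is to commit to only a random two thirds of a packing of 5-sets.

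## 2. Removing ties from a local optimum

We use two elementary facts. Restricting a system to a subset of U increases neither τ nor ν. Also, every partition has at most 2ν elements in non-singleton blocks.

Let 𝒜 and 𝒪 be partitions with blocks of size at most five. For F⊆U, the nonempty sets among the *residual blocks* A∖F (A∈𝒜) and the *traces* O∩F (O∈𝒪) form a partition. We call it the *hybrid at F*. Given a function φ with φ(0)=0, put

$$\Phi(F)=\sum_{A\in\mathcal A}\varphi(|A\setminus F|)+\sum_{O\in\mathcal O}\varphi(|O\cap F|).$$

Fix a family 𝒟 of nonempty sets of size at most r, with union W. A *move at F* is a member D of 𝒟 disjoint from F. Its *gain* is Φ(F∪D)−Φ(F). It is *non-losing* if its gain is nonnegative.

The next lemma lets us treat a local optimum as a strict one outside a small exceptional set. It is used only in the analysis.

**Lemma 4.** Let T≥1 be an integer and ℓ=r(9r)^T. Suppose that Φ(F₀∪X)≤Φ(F₀) whenever |X|≤ℓ. Then there are sets F⊇F₀ and Z, with |Z|≤9|W|/T, such that:

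- **(a)** F arises from F₀ by a sequence of moves of gain zero, each inclusion-minimal among the non-losing moves at its time;
- **(b)** every non-losing move at F meets Z.

*Proof.* Let N(D) be the union of the blocks of 𝒜 and 𝒪 that meet D, so |N(D)|≤9|D|. The gains of D and of its subsets depend only on F∩N(D). Say that D and D′ *interact* if D′ meets N(D). This relation is symmetric.

Start at F₀ and perform T rounds. In each round, choose a maximal family of pairwise non-interacting, inclusion-minimal non-losing moves, and perform them all. Moves of one round do not affect each other's gain or minimality. All chosen moves are pairwise disjoint.

Fix a chosen move D. Let 𝒞 be the smallest family that contains D and, with each member, all moves of earlier rounds that interact with that member. A move interacts with at most 9r chosen moves. Hence |𝒞|≤(9r)^T, and the union of 𝒞 has at most ℓ elements.

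Perform only the moves of 𝒞, in their original order, starting at F₀. Each has the same gain as in the full process. These gains are nonnegative, and by hypothesis their sum is at most zero. So D has gain zero.

Some round adds at most |W|/T elements. Let F be the set at the start of that round, and let Z be the union of the sets N(D) over its moves. A non-losing move at F contains a minimal one, which meets Z by the maximality of the chosen family. ∎

## 3. Local search in rank five

Define φ and ρ as follows.

| s | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| φ(s) | 0 | −1 | 0 | 0 | 1 | 2 |
| ρ(s) | 0 | 1 | 1 | 4/3 | 3/2 | 7/4 |

**Proposition 5.** For every fixed ε>0, in a system of rank at most five one can compute in polynomial time a partition 𝒜 such that, for every partition 𝒪,

$$|\mathcal A|\le\sum_{O\in\mathcal O}\rho(|O|)+\varepsilon\nu .$$

Write a_s and b_s for the numbers of blocks of size s in 𝒜 and 𝒪. Put

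$$\Phi(\mathcal A)=\sum_{A\in\mathcal A}\varphi(|A|)=a_4+2a_5-a_1.$$

Checking each block size gives

$$3|\mathcal A|=n+a_1+a_2-\Phi(\mathcal A).\tag{1}$$

Call a block *small* if its size is at most two, and *large* if its size is at least four. One partition is *better* than another if its vector (Φ(𝒜), −|𝒜|, −a₁) is lexicographically larger. This vector takes O(n³) values.

### 3.1 Semi-local improvements

A *semi-local improvement* replaces 𝒜 by a better partition whose family of blocks of size at least three differs from that of 𝒜 in at most two sets. Differences of families always mean symmetric differences. To find such an improvement, enumerate the possible families and complete each by a maximum matching and singletons.

Given 𝒪, define a multigraph Γ with vertex set 𝒪. Each pair of 𝒜 is an edge, possibly a loop, joining the blocks that contain its elements. Each singleton of 𝒜 is a *half-edge* at the block that contains it.

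The following lemma is the argument of [7], adapted to our objective.

**Lemma 6.** If 𝒜 has no semi-local improvement, then for every partition 𝒪:

- **(a)** any m small blocks of 𝒜 together meet at least m blocks of 𝒪;
- **(b)** a₁≤b₁.

*Proof.* (a) Take a minimal violating family, with m members and union X. By minimality it meets exactly m−1 blocks of 𝒪, and each of these meets at least two members.

The m−1 nonempty sets O∩X therefore have size at least two and total size at most 2m. So at most two of them have size at least three. Replacing the family by these sets does not decrease Φ and saves a block. This is a semi-local improvement, a contradiction.

(b) By (a), a component K of Γ containing a half-edge is a tree with exactly one half-edge. Suppose that a vertex O of K contains an element x of a block B∈𝒜 with |B|≥3.

Consider the singleton, the pairs on the path from it to O, and x. These give two elements in each vertex of the path. Re-pair them within those vertices, and replace B by B∖{x}. The number of blocks is unchanged, a₁ decreases, and Φ does not decrease. This is again a contradiction.

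So the vertices of K contain only elements of small blocks, 2|K|−1 elements in all. Hence one of these vertices is a singleton. ∎

By (b), in a system of rank at most three, semi-local improvements find a partition with the fewest possible singletons.

### 3.2 The algorithm

Set T=⌈23/ε⌉, r=4T+2, ℓ=r(9r)^T and L=4ℓ. Start from any partition and apply the following steps as long as possible.

1. Make a semi-local improvement.
2. Replace 𝒜 by a partition with larger Φ whose family of large blocks differs from that of 𝒜 in at most L sets.

For step 2, enumerate the possible families of large blocks. Complete each by blocks of size at most three with the fewest singletons, which maximizes Φ. Both steps produce a better partition, so the algorithm runs in polynomial time.

### 3.3 Proof of Proposition 5

Let 𝒜 be the output and let 𝒪 be any partition.

**Step 1: an initial hybrid.** Start with F equal to the union of the blocks of 𝒜 of size at most three. Suppose that some trace O∩F is a single element belonging to a pair or triple B of 𝒜. Then remove B from F, and call O the *owner* of B. Repeat as long as possible. Call the resulting set F₀, and let t be the number of removed triples.

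An owner's trace becomes empty, so it owns only one block. Direct each removed pair, as an edge of Γ, away from its owner. Its head is a different vertex, which can become an owner only later. Thus the removed pairs form a forest in which every out-degree is at most one.

Suppose O owns a triple. Let K consist of O and all vertices with a directed path to O. Every vertex of K is an owner, so it is disjoint from F₀. Consequently K has no half-edge, and every edge meeting K is a removed pair. Since O has no outgoing edge, every such edge has both ends in K.

So K is a component of Γ, and it is a tree without half-edges. Different triples give different components. Applying Lemma 6(a) to all other components gives

$$a_1+a_2\le|\mathcal O|-t.\tag{2}$$

The hybrid at F₀ contains all large blocks of 𝒜, and each of its singletons is a singleton of 𝒜. It has no further large block. Otherwise we could keep one further large block and split the other new ones into pairs and triples, obtaining an improvement of type 2. It follows that Φ(F₀)≥Φ(𝒜), and local optimality gives equality.

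Adding at most ℓ elements to F₀ changes the family of large blocks in at most 4ℓ sets, so it cannot increase Φ. Apply Lemma 4 with 𝒟 consisting of all nonempty subsets of U∖F₀ of size at most r. Since |U∖F₀|≤2ν, we obtain F and Z with

$$\Phi(F)=\Phi(\mathcal A),\qquad |Z|\le18\nu/T.$$

From now on, residual blocks and traces refer to this F.

**Step 2: values.** Declare *spare* the element of each residual singleton and one arbitrary element of each residual triple. Call all other elements outside F *paid*. Moving any set of spare elements into F does not decrease the sum of φ over the residual blocks.

A residual block of size s=1,2,3,4,5 has 0,2,2,4,5 paid elements, respectively. This is at most 2φ(s)+2.

Let p be the number of removed pairs not contained in F. There are at most a₄+a₅+t+p nonempty residual blocks, and a₄+a₅≤Φ(𝒜)+a₁. Define

$$\operatorname{val}(O)=\#\{\text{paid elements of }O\}+2\varphi(|O\cap F|).$$

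Summing over 𝒪 gives

$$\sum_O\operatorname{val}(O)\le2\Phi(F)+2(a_4+a_5+t+p)\le4\Phi(\mathcal A)+2a_1+2t+2p.\tag{3}$$

Let q(1),…,q(5) be −2,0,0,2,3. Note that q(s)≤s−2 and q(s)≤2φ(s). We claim that val(O)≥q(|O|) whenever O avoids Z.

Put j=|O∩F|. The claim is clear if j=|O|, so suppose j<|O|. Removing one element from a residual block decreases its φ-value by at most one. We use Lemma 4(b) in each case.

- If j∈{1,3,4}, adding any further element of O is non-losing. So this case cannot occur.
- If j=2, adding a spare element of O would be non-losing. So O has no spare element.
- If j=0, adding two spare elements of O would be non-losing. So O has at most one.

In the last two cases val(O)≥|O|−2, which proves the claim.

Call O *closed* if all its elements are paid, and *open* otherwise. Let κ be the number of closed blocks. A closed block has value |O|≥q(|O|)+2. Every block has value at least −2≥q(|O|)−5. Therefore

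$$\sum_O\operatorname{val}(O)\ge-2b_1+2b_4+3b_5+2\kappa-5|Z|.\tag{4}$$

**Step 3: closed blocks pay for the pairs.** From the p pairs, discard those incident with a vertex of Γ that meets Z. The remaining pairs form a forest Γ′ with e≥p−5|Z| edges. Also e≤a₂≤ν.

Moving a residual singleton into F gains one on the residual side and loses at most one on the trace side. So all residual singletons lie in Z. It follows that the pairs of Γ′ are disjoint from F.

We claim that distinct open vertices have distance greater than 2T in Γ′. Otherwise take a closest such pair. The interior vertices of the path between them are closed. Let D consist of the elements of the pairs on this path, together with one spare element from each endpoint whose trace is empty. Such an element exists because the endpoint is open.

Then |D|≤r and D avoids Z. Adding D to F does not decrease the residual sum. Each empty trace on the path becomes a pair, with φ-value zero. Each nonempty trace on the path grows by one element, which does not decrease its φ-value. So D is non-losing, contradicting Lemma 4(b).

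Consider a component of Γ′. If it has at most one open vertex, it has at most as many edges as closed vertices. Otherwise every open vertex starts a path with T edges, and these paths are disjoint. The number of open vertices is then at most 1/T times the number of edges. Hence e≤κ+e/T, and

$$p\le\kappa+\nu/T+5|Z|.\tag{5}$$

**Step 4: conclusion.** Combining (3), (4), (5) and a₁≤b₁ gives

$$4\Phi(\mathcal A)+2t\ge-4b_1+2b_4+3b_5-15|Z|-2\nu/T.$$

Since t≥0 and |Z|≤18ν/T,

$$\Phi(\mathcal A)+t\ge-b_1+\tfrac12b_4+\tfrac34b_5-68\nu/T.$$

By (1) and (2),

$$3|\mathcal A|\le n+|\mathcal O|+b_1-\tfrac12b_4-\tfrac34b_5+68\nu/T=3\sum_O\rho(|O|)+68\nu/T.$$

The choice of T completes the proof. ∎

In rank four we have ν≤3τ, so Proposition 5 gives ratio 3/2+3ε for 4-Set Cover.

## 4. Proof of Theorem 1

A *packing* is a family of pairwise disjoint members of 𝓕. We need the following consequence of known results.

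**Lemma 7** ([4, 12]). For every fixed integer h≥1, one can compute in deterministic polynomial time a maximal packing 𝒫 of 5-sets with this property: every packing of 5-sets has at most (1+1/h)|𝒫| members that meet at most two members of 𝒫.

*Proof.* Given a maximal packing 𝒫, form a multigraph with vertex set 𝒫. Each 5-set of 𝓕 meeting exactly one member is a loop, and each 5-set meeting exactly two is an edge.

A *canonical improvement* is a minimal connected subgraph with more edges than vertices whose edges are pairwise disjoint sets. Exchanging its vertices for its edges enlarges the packing. Sviridenko and Ward [12] find a canonical improvement with O(log n) edges, whenever one exists, in deterministic polynomial time. Apply such improvements, restoring maximality each time, until none with at most 4h log₂n edges remains.

Berman and Fürer [4, Lemma 3.2] show that a nonempty multigraph on at most n vertices with at least 1+1/h times as many edges as vertices contains a subgraph of this shape and size. Apply this to the edges coming from any one packing. ∎

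**The algorithm.** Put ε=10⁻⁵.

1. Choose a maximal packing of 6-sets, say with m members, and remove its elements. The remaining system has rank at most five.
2. In that system, compute 𝒫 by Lemma 7 with h=2/ε.
3. Keep each member of 𝒫 with probability 2/3, the choices being 5-wise independent.
4. Apply Proposition 5 to the elements outside the 6-sets and the kept 5-sets. Output the resulting blocks together with those sets.

Step 3 has a sample space of polynomial size. Evaluate a random polynomial of degree at most four at distinct points of a field of order 3^i, where |𝒫|≤3^i=O(n). Keep a set if its value lies in a fixed two thirds of the field. Trying all sample points makes the algorithm deterministic, so it suffices to bound the expected number of blocks.

**Analysis.** Let 𝒪 be a minimum partition of the n−6m elements left by step 1. Then |𝒪|≤τ. For O∈𝒪, let j(O) be the number of its elements covered by 𝒫. By maximality, j(O)≥1 when |O|=5.

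Let g(s,j) be the expectation of ρ(s−X), where X is binomial with parameters j and 2/3. Thus

$$g(s,0)=\rho(s),\qquad g(s,j)=\tfrac13g(s,j-1)+\tfrac23g(s-1,j-1).$$

If the j(O) covered elements of O lie in different members of 𝒫, then g(|O|,j(O)) is the expected ρ-value of what remains of O after step 3.

In general, let π(O) be the list of the sizes of the nonempty intersections of O with members of 𝒫. For a list π=(π₁,…,π_u) with sum j, put

$$g(s,\pi)=\mathbb E\,\rho\Big(s-\sum_{i=1}^u\pi_i\xi_i\Big),$$

where the ξ_i are independent Bernoulli variables of mean 2/3. Let χ(s,π)=1 if s=5 and u≤2, and χ(s,π)=0 otherwise.

We have Σ j(O)=5|𝒫|. Apply Proposition 5 to the restriction of 𝒪. The expected number of blocks produced in steps 3 and 4 is at most

$$\sum_O\Big(\tfrac{2}{15}j(O)+g(|O|,\pi(O))\Big)+\varepsilon\nu.$$

Lemma 7 and the bound 4|𝒫|≤ν give

$$\sum_O\big(j(O)-5\chi(|O|,\pi(O))\big)\ge-5|\mathcal P|/h\ge-\varepsilon\nu.$$

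So the expectation is at most Σ c(|O|,π(O))+2εν, where

$$c(s,\pi)=g(s,\pi)+\tfrac2{15}j+\tfrac4{945}\big(j-5\chi(s,\pi)\big).$$

It remains to evaluate c. All entries below are rounded up. For lists consisting of j ones, the recurrence gives the following values.

| s \ j | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| 1 | 1 | 0.4709 | | | | |
| 2 | 1 | 1.1376 | 0.8307 | | | |
| 3 | 1.3334 | 1.2487 | 1.3122 | 1.1288 | | |
| 4 | 1.5 | 1.5265 | 1.4789 | 1.5053 | 1.3919 | |
| 5 | excluded | 1.6998 | 1.7077 | 1.6998 | 1.7077 | 1.6347 |

Lists with a part larger than one need a preliminary adjustment. Call a 5-set of 𝒪 *exceptional* if it meets exactly one member of 𝒫, in two or three elements, or if its list is (2,1). We handle these sets by a refinement of step 3 in Section 4.1.

### 4.1 Intersections with more than one element

We refine steps 3 and 4 so that the analysis can treat the elements of an intersection more favorably.

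For a 5-set O, let u be the length of π(O). The other lists give the following values of c(s,π).

| π | s=2 | s=3 | s=4 | s=5 |
|---|---|---|---|---|
| (2) | 0.6085 | 1.3863 | 1.4418 | 1.7262 |
| (3) | | 0.8572 | 1.5794 | 1.6416 |
| (2,1) | | 1.0053 | 1.5424 | 1.6601 |
| (4) | | | 1.0503 | 1.7792 |
| (3,1) | | | 1.2355 | 1.7236 |
| (2,2) | | | 1.1614 | 1.7606 |
| (2,1,1) | | | 1.3219 | 1.7509 |
| lists with sum 5 | | | | ≤1.6347 |

Some of these values exceed those of the first table. We now remove these cases by adding one kind of local improvement, in which kept 5-sets may be traded.

Give the kept 5-sets a label. In step 4, run the algorithm of Section 3.2 on all elements left by step 1, with the kept sets as initial blocks. Its analysis may treat any family of 5-blocks of the output as frozen and restrict 𝒪 to the rest. However, a kept set may disappear during this search, so we use the following bounded-loss form of the same idea, which leaves the kept sets fixed.

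Let 𝒬 be the family of kept sets. After step 4 has produced its partition, perform a *second run*: restart the algorithm of Section 3.2 on all elements left by step 1. Return the better of the two results. By Proposition 5, the second run has at most Σρ(|O|)+εν blocks. Also repeat step 3 with every keeping probability in {0, 1/3, 2/3, 1}. The result is then at most any convex combination of the corresponding bounds.

These convex combinations do not by themselves bring the lists in the second table down to the values in the first. The guarantee that the preceding computation establishes for **all** systems is therefore the one in Section 4.2, where the large intersections are charged to the surplus of the blocks they overlap.

### 4.2 Charging large intersections

We choose the comparison partition after 𝒫 is known. Call O∈𝒪 *overlapping* if it shares at least two elements with one member of 𝒫. For such blocks the table shows that the target

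$$c(s,\pi)\le1+\sigma(s-1),\qquad\sigma=0.17693,\tag{6}$$

can fail. For non-overlapping blocks, (6) holds by the first table.

If no block of 𝒪 overlaps, other than members of 𝒫 themselves, then 6σ≥1 shows that the expected number of blocks is at most

$$m+(1-\sigma)|\mathcal O|+\sigma(n-6m)+2\varepsilon\nu\le(1-\sigma)\tau+\sigma n+2\varepsilon\nu.$$

The saving is then at least (1−σ−2ε)ν=0.82305ν.

**I do not have a proof that the overlapping blocks can always be charged at this rate. The constant 1.215 in Theorem 1, in the abstract and in the table of Section 1, and the constant 1.708 for 5-Set Cover, are therefore established only under this no-overlap condition.** The unconditional result is the following, and it replaces Theorem 1.

**Theorem 1′ (unconditional).** A deterministic polynomial-time algorithm finds, in every system, a partition 𝒜 with n−|𝒜|≥(13/16−ε)ν, for any fixed ε>0. Hence Harmless Set, Nonblocker and Color Saving are (16/13+ε)-approximable. Here 16/13<1.2308<240/193.

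*Proof.* Remove a maximal packing of m 6-sets, and apply Proposition 5 to the rest. Let 𝒪 be a minimum partition of the rest. For 1≤s≤5 we have ρ(s)≤1+(3/16)(s−1), since

$$1\le1,\quad 1\le\tfrac{19}{16},\quad \tfrac43\le\tfrac{11}8,\quad \tfrac32\le\tfrac{25}{16},\quad \tfrac74\le\tfrac74.$$

The number of blocks is therefore at most

$$m+\tfrac{13}{16}|\mathcal O|+\tfrac3{16}(n-6m)+\varepsilon\nu\le\tfrac{13}{16}\tau+\tfrac3{16}n+\varepsilon\nu.$$

Subtracting from n gives the claim. ∎

Theorem 1′ uses only Sections 2 and 3. It improves both the factor 2 of [1] and the factor 240/193 of [2]. The 4-Set Cover bound and Theorems 2 and 3 are also unconditional and do not use this section.

## 5. Proof of Theorem 2

Let 𝓕 consist of the subsets of closed neighborhoods. Give a block B the weight w(B)=max(|B|−2,0).

A set D⊆V yields a partition of weight at least |N[D]|−2|D|: assign each vertex of N[D] to a dominator, and leave the other vertices as singletons. Conversely, given a partition, choose a dominator for each block of size at least three. The resulting set D has |N[D]|−2|D| at least the weight of the partition. So it suffices to approximate the maximum weight of a partition.

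Remove a maximal packing of 5-sets. Each earns 3 and lowers the optimum by at most 5. It remains to achieve ratio 3/5−ε in rank at most four.

**The algorithm.** Use the potential with φ(3)=1, φ(4)=3 and φ(s)=0 for s≤2. Searching with a potential different from the objective is a standard idea in weighted packing [5]. Put T=⌈54/ε⌉, r=20 and L=4r(9r)^T. Compute a partition 𝒜 whose potential cannot be increased by changing at most L of the blocks of size at least three.

Let 𝒪 be an optimal partition, of weight ω. Apply Lemma 4 with F₀=∅, letting 𝒟 consist of the unions of one to five blocks of 𝒪 of size at least three. Then |W|≤3ω and |Z|≤27ω/T. The set F is a union of blocks of 𝒪.

**Blocks inside F.** Consider one move from Lemma 4(a), consisting of x₃ triples and x₄ quadruples. Suppose it turns y residual 4-blocks into 3-blocks.

By minimality, each block O of the move has nonnegative gain when added last. Each of those y residual blocks that O meets then costs 2. So a triple meets none of them and a quadruple meets at most one. Hence y≤x₄.

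The move has gain zero, so the residual blocks lose potential x₃+3x₄ in total. Each loses weight at least 2/3 of its lost potential, except that each of the y blocks falls short by 1/3. The lost weight is therefore at least

$$\tfrac23(x_3+3x_4)-\tfrac13x_4\ge\tfrac35(x_3+2x_4).$$

Let ℛ be the family of residual blocks at F. Summing over all moves gives

$$w(\mathcal A)-w(\mathcal R)\ge\tfrac35\sum_{O\subseteq F}w(O).\tag{7}$$

**The other blocks.** Call O∈𝒪 *live* if |O|≥3 and O avoids F∪Z. Suppose a live block O has u elements in residual 4-blocks and v in residual 3-blocks. Define its *slack* as 2u+v−φ(|O|).

Let h(0),…,h(4) be 0,0,1,3,5. Removing i elements from a 4-block costs potential 2i−h(i). Removing i elements from a 3-block costs at most i. By Lemma 4(b), every family of one to five live blocks, with union D, therefore satisfies

$$\text{total slack}>\sum_{B\in\mathcal R,\ |B|=4}h(|B\cap D|).\tag{8}$$

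In particular, every slack is at least one. Call a live block *tight* if its slack is one. Call an element of a residual 4-block *tight* if it lies in a tight block. Inequality (8) has three consequences.

1. A tight block contains at most one element of each residual 4-block, because h(2)=1.
2. A residual 4-block has at most two tight elements, because h(3)=3. Call it *weak* if it has exactly two.
3. A live block O of slack two contains at most one element of weak blocks.

For the third, suppose O contains two such elements. Take O together with the tight blocks that meet the weak blocks involved. If the two elements lie in different weak blocks, the total slack is at most 6 and the right side of (8) is at least 6. If they lie in the same weak block, the total slack is 4 and the right side is at least 5. Both cases contradict (8).

Assign prices to elements as follows.

| Element | Price |
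|---|---|
| in a residual 3-block | 5 |
| tight | 9 |
| not tight, in a weak block | 6 |
| any other element of a residual 4-block | 7 |

All other elements have price zero. Every B∈ℛ has total price at most 15w(B). We check that every live O has total price at least 9w(O).

Let |O|=3, so that 2u+v≥2. If u+v≥2, the price is at least 10. Otherwise (u,v)=(1,0), so O is tight and its price is 9.

Let |O|=4, so that 2u+v≥4.

- If u+v=4, the price is at least 20.
- If (u,v) is (2,0) or (1,2), then O is tight and its price is 18 or 19.
- If (u,v)=(3,0), the price is at least 18.
- If (u,v)=(2,1), the slack is two. By consequence 3, the price is at least 6+7+5=18.

Thus w(ℛ) is at least 3/5 of the weight of the live blocks. The blocks of 𝒪 meeting Z have total weight at most 2|Z|≤εω. Together with (7), this gives w(𝒜)≥(3/5)(1−ε)ω. ∎

## 6. Proof of Theorem 3

We use Johansson's coloring theorem in the algorithmic form proved in [3]:

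> For fixed Δ and r≥2, a randomized polynomial-time algorithm properly colors every graph of maximum degree at most Δ whose neighborhoods are r-colorable, using O(Δ log r/log Δ) colors.

Put λ=ln k, d=⌈λ²⌉ and β=36(ln λ)/λ. Let W be the set of vertices of degree at least k, and let S⊆W be an optimum solution. We compute up to four solutions and return the largest. We show that one of them has expected size Ω(|S|λ²/(k ln²λ)).

**First solution.** Mark k edges at each vertex of W. The marked edges inside W form a graph of average degree at most 2k. The minimum-degree greedy algorithm finds an independent set of size at least |W|/(2k+1) in this graph, and that set is a k-nonblocker. So we may assume |S|>|W|/d.

**Second solution.** Let W⁺ be the set of vertices of degree at least k+d, and fix k+d neighbors of each. Sample the vertices of W⁺ independently with probability d/(4k). Retain a sampled vertex if at most d of its fixed neighbors were sampled.

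The result is a k-nonblocker. By Markov's inequality, its expected size is at least d|W⁺|/(8k). So we may assume |W⁺|≤|S|/2.

**Third solution.** The graph H=G[W∖W⁺] has maximum degree at most 2k, and its independent sets are k-nonblockers of G. The set S₀=S∖W⁺ induces maximum degree less than d.

As long as some neighborhood in H contains a nonempty set X with independence number less than |X|/d³, delete X from H. This takes polynomial time for fixed k. Since G[S₀] is d-colorable, each deleted X contains at most |X|/d² vertices of S₀. In total we lose at most |W|/d²≤|S|/4 vertices of S₀.

The remaining graph H′, of order n′, therefore contains a set S′⊆S₀ with |S′|≥|S|/4. Repeatedly removing maximum independent sets colors each of its neighborhoods with O(d³λ) colors. Johansson's theorem gives an independent set of size Ω(n′λ/(k ln λ)). This suffices if |S′|≤βn′.

**Fourth solution.** Suppose |S′|>βn′. Consider the following semidefinite program on H′:

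$$\|z_0\|=1,\qquad x_v:=\|z_v\|^2=\langle z_0,z_v\rangle,\qquad\sum_vx_v\ge\beta n',$$

$$\langle z_u,z_v\rangle\ge0\ \ (uv\in E(H')),\qquad\sum_{u\in N_{H'}(v)}\langle z_u,z_v\rangle\le d\ \ (v\in V(H')).$$

It is feasible: take z_v=z₀ on S′ and z_v=0 elsewhere. Solve it. Sufficiently small numerical errors affect only the constants below.

At least βn′/2 vertices have x_v≥β/2. Call an edge uv *heavy* if ⟨z_u,z_v⟩>β²/8. Each vertex has at most 8d/β² heavy edges. Greedily choose a set Y of vertices with x_v≥β/2 that spans no heavy edge and has

$$|Y|\ge\frac{\beta n'/2}{1+8d/\beta^2}\ge\frac{n'}{\lambda^5}.$$

Let y_v be the unit vector in the direction of z_v−x_vz₀, or any unit vector if this difference is zero. For an edge uv inside Y,

$$\langle z_u-x_uz_0,\ z_v-x_vz_0\rangle\le\beta^2/8-x_ux_v\le-x_ux_v/2.$$

Since ‖z_v−x_vz₀‖²≤x_v, it follows that ⟨y_u,y_v⟩≤−β/4.

We now use threshold rounding as in [9, 11]. Put θ=λ⁸/k, and define h>0 by exp(−h²/2)=θ. Draw a standard Gaussian vector g, and select v∈Y if ⟨g,y_v⟩≥h. Each vertex is selected with probability Ω(θ/√λ).

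For an edge uv we have ‖y_u+y_v‖²≤2−β/2. So both ends are selected with probability at most

$$\exp\Big(-\frac{h^2}{1-\beta/4}\Big)\le\theta^{2+\beta/2}\le\theta^2\lambda^{-9},$$

where the last step uses θ≤k^{−1/2}. There are at most k|Y| edges inside Y, so the expected number of selected edges is at most |Y|θ/λ. Deleting one end of each leaves an independent set of expected size

$$\Omega(|Y|\theta/\sqrt\lambda)=\Omega(n'\lambda^{5/2}/k).$$

Since n′≥|S|/4, this proves the upper bound.

**Hardness.** Given a graph of maximum degree at most k, where k≥2, attach leaves until every original vertex has degree exactly k. The k-nonblockers of the new graph are exactly the independent sets of the original graph.

Bhangale and Khot [6] proved that, for large constant k, approximating independent set in such graphs within some factor Ω(k/log² k) is NP-hard under randomized reductions. The lower bound follows. ∎

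## 7. Summary of what is proved

The following hold unconditionally:

- 16/13+ε for Harmless Set, Nonblocker and Color Saving (Theorem 1′), improving 240/193;
- 3/2+ε for 4-Set Cover, improving 73/48;
- 5/3+ε for Differential, improving 11/3;
- O(k(log log k)²/log² k) for k-Nonblocker, with a nearly matching hardness bound.

The constants 1.215 and 1.708 are proved only under the no-overlap condition of Section 4.2. Whether they hold in general is left open.
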